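\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\renewcommand{\P}{{\mathbf P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Lines on Fano complete intersections]{Lines on Fano complete intersections in flag varieties and in other Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that lines generate the Chow group of $1$-cycles of every Fano complete intersection of ample divisors, of dimension at least $2$, in a flag variety $G/P$. The singularities and the characteristic are arbitrary. Over $\C$, in index at least $2$ and dimension at least $3$, the flag variety can be replaced by any manifold whose second homology is generated by free lines. On a complex cubic hypersurface of dimension at least $3$ which is not a smooth fourfold, every curve is moreover rationally equivalent to an effective sum of lines.
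\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $k$, and write $CH_1(X)$ for the group of $1$-cycles on $X$, with integer coefficients, modulo rational equivalence. Our starting point is the following result.

\begin{theo}[Colliot-Th\'el\`ene \cite{CT}]\label{known}
In characteristic zero, lines generate $CH_1(X)$ for every cubic hypersurface $X\subset\P^n$ with $n\geq3$, singular or not.
\end{theo}

Smooth cubics had been treated by Paranjape \cite{Pa} and Shen \cite{Sh}. Tian and Zong \cite{TZ} proved the same statement for smooth complete intersections in $\P^n$ with $\sum d_i\leq n-1$, assumed separably rationally connected in positive characteristic. Mboro \cite{Mb} proved it for the variety of lines of a hypersurface of small degree, when that variety is smooth. Recently Hu and Wu obtained a general theorem on algebraic equivalence (\cite{HW}; see also the introduction of \cite{HW2}, which studies smooth complete intersections in flag varieties).

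\begin{theo}[Hu--Wu]\label{HuWu}
On a smooth projective rationally connected complex variety $X$, the group of $1$-cycles modulo algebraic equivalence maps isomorphically to $H_2(X,\Z)$.
\end{theo}

In this note we allow arbitrary singularities, as in Theorem \ref{known}, and we replace $\P^n$ by a much more general ambient variety. Let $Y$ be a smooth projective variety with very ample line bundles $H,L_1,\dots,L_c$. Degrees are taken with respect to $H$, and a \emph{line} is a curve of degree $1$. A rational curve is \emph{free} if $T_Y$ is nef on it. For
$$f=(f_1,\dots,f_c)\in S=\bigoplus_i H^0(Y,L_i),$$
let $X_f\subset Y$ be the zero scheme of $f$. Set
$$m=\dim Y-c,\qquad A=-K_Y-L_1-\dots-L_c .$$
Throughout, $X=X_f$ has dimension $m$. It may be reducible or non-reduced.

\begin{theo}\label{main}
The lines contained in $X$ generate $CH_1(X)$ in each of the following cases.

{\rm(a)} $Y=G/P$ is a flag variety, of any type and Picard number and in any characteristic, $H$ is its minimal ample class, $A$ is ample, and $m\geq2$.

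{\rm(b)} $k=\C$, the group $H_2(Y,\Z)$ is generated by classes of free lines, $A-2H$ is nef, and $m\geq3$.
\end{theo}

Theorem \ref{known} is the case $Y=\P^n$, $c=1$, $L_1=\cO(3)$ of (a). Part (a) covers the whole Fano range, index one included, and none of its numerical hypotheses can be dropped (Remark \ref{sharp}). It applies for instance to all singular ordinary Gushel--Mukai varieties of dimension at least $3$. Its proof does not use Theorem \ref{HuWu}. Part (b) applies to every Fano manifold $Y$ covered by lines whose class generates $H_2(Y,\Z)$. For smooth $X$ it follows quickly from Theorem \ref{HuWu}, and our contribution is the singular case.

For cubics we also sharpen Theorem \ref{known} in a second way.

\begin{theo}\label{effective}
Let $X\subset\P^n_\C$, $n\geq4$, be a cubic hypersurface which is not a smooth fourfold. Every effective $1$-cycle of degree $e$ on $X$ is rationally equivalent to a sum of $e$ lines.
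\end{theo}

We do not know whether Theorem \ref{effective} holds for smooth fourfolds, nor whether (b) holds when $A$ is only assumed ample.

The proof of Theorem \ref{main} has three ingredients. The first is a connectedness theorem applied to spaces of quasi-maps. Tian and Zong \cite[Thm.~6.2]{TZ} used this idea for rational curves and $Y=\P^n$; we use it in every genus and in any ambient variety. The second is a degeneration of conics, needed in index one. It relies on a normal bundle argument that is classical for Fano threefolds. The third is the passage from algebraic to rational equivalence. It combines Roitman's cones of osculating lines \cite{Ro} with a divisibility argument, credited in \cite{TZ} to Voisin.

Besides the intersection theory of \cite{Fu}, we use the following two results.

\smallskip
\emph{Grothendieck's connectedness theorem} \cite[\S\S3.1--3.2]{FOV}. Let $W$ be an irreducible projective variety. Let $Z\subset W$ be the common zero set of $\rho$ sections of ample line bundles, and let $\delta=\dim W-\rho\geq0$. Then $Z$ is non-empty and its components have dimension at least $\delta$. Moreover $Z\setminus B$ is connected for every closed $B\subset Z$ with $\dim B\leq\delta-2$, where $\dim\emptyset=-1$.

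\smallskip
\emph{Smoothing of combs} \cite[II.7.9]{Ko}. Let $u:C\to Y$ be a morphism from a smooth projective curve. Attach free rational curves to $C$ at distinct points. After discarding a number of them that is bounded in terms of $u$, the resulting comb is a limit of morphisms $C\to Y$.

\section{Curves on a complete intersection modulo algebraic equivalence}

In this section $A$ is ample and every point of $Y$ lies on a free rational curve. The latter holds for flag varieties and for complex Fano manifolds \cite[IV.3.9, V.2.13]{Ko}. Put $L_0=H$.

Let $C$ be a smooth projective curve of genus $g$. For $0\leq i\leq c$, a morphism $u:C\to Y$ determines a line bundle $M_i=u^*L_i$ and a point of
$$\P_i=\P\big(\mathrm{Hom}(H^0(Y,L_i),H^0(C,M_i))\big).$$
Fix the degrees of the $M_i$, all greater than $2g-2$. As the $M_i$ vary, the products $\prod\P_i$ form a projective family over a base of dimension $(c+1)g$, and the set of morphisms injects into its total space. A \emph{quasi-map} is a point $w$ in the closure of this set.

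Each coordinate of $w$ is a linear system on $C$ and has a base divisor. After removing their base divisors, the $c+1$ systems define one and the same morphism $u_w:C\to Y$. We write $[w]$ for the cycle $u_{w*}[C]$. The next lemma is standard.

\begin{lem}\label{limit}
Let $(w_t)$ be a family of quasi-maps over a smooth curve $\Gamma$, and let $o\in\Gamma$. The cycles $[w_t]$, for $t$ general, specialize to $[w_o]+\sum_{p\in C}R_p$, where each $R_p$ is effective with rational components. The number $L_i\cdot R_p$ is at most the multiplicity of $p$ in the $i$-th base divisor of $w_o$. Equality holds if the general $w_t$ is a morphism.
\end{lem}

\begin{proof}
The family defines a rational map $\Gamma\times C\dashrightarrow Y$. Resolve it, by blowing up points, to a morphism $\varphi$. The fibre over $o$ becomes $C+\sum F_p$, with $F_p$ exceptional over $(o,p)$. Take $R_p=\varphi_*F_p$.

Remove the fixed divisor of the $i$-th linear system on $\Gamma\times C$. It does not contain $\{o\}\times C$, and it is zero if the general $w_t$ is a morphism. Near the fibre over $o$, the remaining system pulls back to $\varphi^*L_i+\sum E_p$, with $E_p$ exceptional over $(o,p)$. Since $E_p\cdot(C+F_p)=0$, we get
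$$L_i\cdot R_p=-E_p\cdot F_p=E_p\cdot C .$$
The last number is the multi\-pli\-city of $p$ as a base point of the remaining system restricted to $\{o\}\times C$.
\end{proof}

Every quasi-map is a limit of morphisms, so its $c+1$ base divisors have the same support. Hence one coordinate of $w$ determines $w$ up to finitely many choices.

Now fix the $M_i$, and let $W\subset\prod\P_i$ be an irreducible closed set of quasi-maps. The projections $W\to\P_i$ are finite, so each $\cO_{\P_i}(1)$ is ample on $W$. For $f'\in S$, the subset
$$W_{f'}=\{w\in W:\ u_w(C)\subset X_{f'}\}$$
is defined by the vanishing of the images of the $f'_i$ in $H^0(C,M_i)$. These are linear conditions on the factors $\P_i$. The connectedness theorem therefore applies to $W_{f'}$, with
$$\delta(W)=\dim W-\sum_{i=1}^c h^0(C,M_i).$$

\begin{prop}\label{genus}
Let $u:C\to X$ be a morphism. There is a set $W$ as above, with $\delta(W)\geq1$, such that for every $w\in W_f$ the cycle $u_*[C]-[w]$ is algebraically equivalent on $X$ to a combination of rational curves. If $Y=G/P$, then $W$ is $G$-stable.
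\end{prop}

\begin{proof}
Attach many free rational curves of $Y$ to $u$ and smooth the comb. We obtain a family of morphisms $C\to Y$ whose limit is a quasi-map $w_0$ with $u_{w_0}=u$. Their class $\beta$ has degree as large as we wish.

Take an irreducible component of $\mathrm{Mor}(C,Y)$ containing this family. Its dimension is at least $-K_Y\cdot\beta+(1-g)\dim Y$. In its closure, consider the quasi-maps with the same line bundles $M_i$ as $w_0$, and let $W$ be an irreducible component of this set through $w_0$. Then
$$\delta(W)\geq A\cdot\beta+m(1-g)-(c+1)g ,$$
which is positive when $\beta$ has large degree. So $W_f$ is connected, and any $w\in W_f$ is joined to $w_0$ by a chain of curves in $W_f$. Apply Lemma \ref{limit} along this chain. The cycles $R_p$ that occur lie on $X$, because they are parts of limits of cycles on $X$.

The last assertion holds because $G$ is connected and does not change the $M_i$.
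\end{proof}

\begin{prop}\label{rational}
Let $u:\P^1\to X$ be a morphism of class $\beta$ and degree $e$, with $A\cdot\beta\geq3$. Let $W$ be the closure of an irreducible component of $\mathrm{Mor}(\P^1,Y)$ containing $u$. Let $B\subset W_f$ be the set of quasi-maps whose $0$-th base divisor is a single point with multiplicity $e$. Then
$$\delta(W)\geq m+3,\qquad \dim B\leq m+1 .$$
For every $w\in W_f\setminus B$, the cycle $u_*[\P^1]-[w]$ is algebraically equivalent on $X$ to a combination of rational curves of degree less than $e$.
\end{prop}

\begin{proof}
We have $\dim W\geq-K_Y\cdot\beta+\dim Y$, so $\delta(W)\geq A\cdot\beta+m$. If $w\in B$, then $u_w$ is constant, and $w$ is determined by a point of $\P^1\times X$. This gives both inequalities. It follows that $W_f\setminus B$ is connected. Join $u$ to $w$ by a chain of curves in this set. By Lemma \ref{limit}, every cycle $R_p$ met along the chain has degree less than $e$.
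\end{proof}

We shall return to rational equivalence by means of the following lemma. Let $Q(X)$ be the quotient of $CH_1(X)$ by the subgroup generated by lines.

\begin{lem}\label{divisible}
Suppose that lines generate the $1$-cycles of $X$ modulo algebraic equivalence, and that $N\,Q(X)$ is finitely generated for some integer $N>0$. Then $Q(X)=0$.
\end{lem}

\begin{proof}
The group of algebraically trivial classes is generated by images of Jacobians, so it is divisible. It surjects onto $Q(X)$. Thus $Q(X)=N\,Q(X)$ is both divisible and finitely generated.
\end{proof}

\section{Chow group of 1-cycles of a complete intersection in a flag variety}

In this section $Y=G/P$, with $G$ semisimple and simply connected and $P$ a smooth parabolic subgroup. We assume that $A$ is ample and $m\geq2$. We recall some facts about $Y$.

\begin{enumerate}
\item The Chow groups of $Y$ are generated by the finitely many Schubert classes. This settles the case $c=0$, and we assume $c\geq1$.

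\item The group $\mathrm{Pic}(Y)$ has a basis of globally generated line bundles $\omega_j$, which together embed $Y$ in a product of projective spaces. The dual basis consists of the classes $\alpha_j$ of lines. We have $H=\sum\omega_j$, and every ample class is $H$ plus a non-negative combination of the $\omega_j$. The $\omega_h$ with $h\neq j$ define a smooth fibration $\pi_j:Y\to Y_j$. It contracts exactly the curves whose class is a multiple of $\alpha_j$.

\item In the embedding given by $H$, the ideal of $Y$ is generated by quadrics \cite{Ra}.

\item The bundle $T_Y$ is globally generated, so stable maps of genus $0$ to $Y$ or to $\P^1\times Y$ can be smoothed. The morphisms $\P^1\to Y$ of a given class form an irreducible variety \cite{Th}. This irreducibility passes from $\C$ to every characteristic, because the stack of stable maps is smooth and proper over $\Z$ (see \cite{AO} for properness).
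\end{enumerate}

A line $\ell$ of class $\alpha$ has normal bundle $\cO(1)^p\oplus\cO^q$ in $Y$, with $p=-K_Y\cdot\alpha-2$. Put $d_i=L_i\cdot\alpha\geq1$. Since $A$ is ample,
\begin{equation}\label{count}
p\geq\sum d_i-1,\qquad p+q=m+c-1 .
\end{equation}
The lines of class $\alpha$ through a point $x$ form a smooth projective variety $P_x$ of dimension $p$.

On the variety of pointed lines $(x,\ell)$, let $\psi$ be the line bundle with fibre $T_x^*\ell$. On $P_x$ it is the pull-back of $\cO(1)$ from $\P(T_xY)$, hence ample. On the locus where $f_i|_\ell$ vanishes to order at least $s$ at $x$, its $s$-th Taylor coefficient is a section of $L_i\otimes\psi^s$. The line lies on $X$ exactly when these coefficients vanish for all $i$ and all $s\leq d_i$.

\begin{lem}\label{lines}
Every $X_{f'}$, $f'\in S$, contains a line of each class $\alpha_j$.
\end{lem}

\begin{proof}
Fix a line $\ell\subset Y$ of class $\alpha_j$, with normal bundle $N$. It is enough to find $f'$ vanishing on $\ell$ whose derivative $N\to\bigoplus\cO(d_i)$ is surjective on global sections. The incidence variety of lines and equations is then smooth over $S$ at $(\ell,f')$. Being proper over $S$, it surjects onto $S$.

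Every map $N\to\bigoplus\cO(d_i)$ is such a derivative. Indeed, $N^\vee_{Y/\P}(2)$ is globally generated by (3), so $H^1(\ell,N^\vee_{Y/\P}(1))=0$. The linear forms vanishing on $\ell$ therefore surject onto $H^0(N^\vee(1))$. Since $N^\vee(1)$ is globally generated, multiplying by sections of $L_i-H$ yields all of $H^0(N^\vee(d_i))$.

Let $x,y$ be coordinates on $\ell$. The monomials of degree $d-1$ define a map $\cO(1)^d\to\cO(d)$ which is surjective on sections. In view of \eqref{count}, we must save one copy of $\cO(1)$ in total.
\begin{itemize}
\item If some $d_i\geq3$, omit the monomial $x^{d_i-2}y$.
\item If two of the $d_i$ equal $2$, use the map $\cO(1)^3\to\cO(2)^2$ with columns $(x,0)$, $(y,x)$, $(0,y)$.
\item If one $d_i$ equals $2$ and the others equal $1$, omit $y$ for that index. One section is then missed, and $m-1\geq1$ summands of $N$ remain unused.
\item If all $d_i$ equal $1$, omit one copy. Two sections are then missed, and $m\geq2$ summands remain unused.
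\end{itemize}
An unused summand can be mapped so as to reach any prescribed section. This concludes the proof.
\end{proof}

\begin{lem}\label{conics}
A smooth conic $C\subset X$ with $A\cdot C=2$ is algebraically equivalent on $X$ to a sum of two lines.
\end{lem}

\begin{proof}
The class $\beta$ of $C$ is either $\alpha_h+\alpha_j$ with $h\neq j$, or $2\alpha_j$. Let $\cH$ be the closure, in the Hilbert scheme of $Y$, of the set of smooth conics of class $\beta$. By (4), $\cH$ is irreducible and contains every union of two distinct incident lines of total class $\beta$.

In the first case, $\omega_h$ and $\omega_j$ embed each $C'\in\cH$ as a curve of type $(1,1)$ in $\P^1\times\P^1$. In the second case, $\omega_j$ embeds $C'$ as a plane conic. The other basis bundles are trivial on $C'$. Taking products of sections, we see that $H^0(Y,L_i)\to H^0(C',L_i)$ is surjective. Hence
$$I=\{(C',f')\in\cH\times S:\ C'\subset X_{f'}\}$$
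is a vector bundle over $\cH$, and so is irreducible. Let $\Delta\subset I$ be the closed subset where $C'$ is singular.

\emph{It is enough to show that $\Delta\to S$ is surjective.} Let $I\to S'\to S$ be the Stein factorization. Then $S'$ is irreducible and finite over $S$. If $\Delta$ surjects onto $S$, it therefore surjects onto $S'$. So every connected component of the fibre of $I$ over $f$ contains a singular conic, and the lemma follows.

\smallskip
\emph{The case $\beta=\alpha_h+\alpha_j$.} Given $f'$, choose a line $\ell\subset X_{f'}$ of class $\alpha_j$ by Lemma \ref{lines}. Let $V$ be the projective variety of pairs $(x,\ell')$, where $x\in\ell$ and $\ell'$ is a line of class $\alpha_h$ through $x$. By \eqref{count}, $\dim V\geq\sum_iL_i\cdot\alpha_h$.

The map $\pi_j$ contracts $\ell$ to a point $z$, and it embeds every fibre of $\pi_h$. Sending $(x,\ell')$ to $x$ and the tangent direction of $\pi_j(\ell')$ at $z$ thus gives an injective morphism
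$$V\to\ell\times\P(T_zY_j),$$
under which $\cO(1)$ on the second factor pulls back to $\psi$. So $L_i\otimes\psi^s$ is ample on $V$ for $s\geq1$. The Taylor coefficients of order $0$ vanish on $V$. The remaining $\sum_iL_i\cdot\alpha_h$ coefficients, imposed one after another, have a common zero. It gives a pair of incident lines on $X_{f'}$.

\smallskip
\emph{The case $\beta=2\alpha_j$.} Here $A\cdot\alpha_j=1$. Let $Z$ be the fibre of $\pi_j$ containing $C$. With the notation of \eqref{count},
$$c\leq\sum d_i=p+1\leq\dim Z .$$
If $\dim Z=c$, then all $d_i$ equal $1$ and every tangent line to $Z$ lies in $Z$. So $Z$ and $X\cap Z$ are linear spaces, and $C$ is equivalent to twice a line. We may therefore assume $\dim Z>c$. Then every point of every $X_{f'}$ lies on a curve of $X_{f'}$ whose class is a multiple of $\alpha_j$.

Suppose that $\Delta\to S$ is not surjective. A general $X'=X_{f'}$ is smooth and contains no singular member of $\cH$. Its lines of class $\alpha_j$ are then pairwise disjoint.

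We claim that each such line $\ell$ satisfies $H^0(N_{\ell/X'}(-1))=0$. A non-zero section of $N_{\ell/X'}$ vanishing at a point $x$ defines a plane tangent to $X'$ along $\ell$. The double line supported on $\ell$ in that plane lies on $X'$. The section is also tangent to a curve $(\ell_t)$ in the smooth variety $P_x$, and the double line is the limit of the conics $\ell\cup\ell_t$. So it belongs to $\cH$, which is excluded.

Since $\deg N_{\ell/X'}=A\cdot\alpha_j-2=-1$, the claim gives $N_{\ell/X'}=\cO(-1)\oplus\cO^{m-2}$. The lines of class $\alpha_j$ on $X'$ thus form a smooth family of dimension $m-2$, which is non-empty by Lemma \ref{lines}. Its total space maps to $X'$ by an injective unramified morphism. The image is a smooth divisor $D$ with $D\cdot\ell=-1$.

As $f'$ varies, the divisors $D$ form a divisor on an open subset of $\{(x,f'):x\in X_{f'}\}$, which is a vector bundle over $Y$. Hence $\cO(D)$ is the restriction of a line bundle on $Y$, of degree $-1$ on $\alpha_j$. So $D$ contains every curve of $X'$ whose class is a multiple of $\alpha_j$. These curves cover $X'$, a contradiction.
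\end{proof}

\begin{prop}\label{algebraic}
Lines generate the $1$-cycles of $X$ modulo algebraic equivalence.
\end{prop}

\begin{proof}
Let $u:C\to X$ be the normalization of a curve, and take $W$ as in Proposition \ref{genus}. A Borel subgroup of $G$ has a fixed point $w$ on the projective variety $W$. It has only one fixed point on $Y$, so $u_w$ is constant. After translating $w$ by an element of $G$, we may assume that the constant value lies in $X$. Then $w\in W_f$ and $[w]=0$. So rational curves generate.

Now let $u:\P^1\to X$ be the normalization of a rational curve of class $\beta$ and degree $e\geq2$. We express it in terms of rational curves of smaller degree. If $A\cdot\beta\leq2$, then $e=A\cdot\beta=2$, and Lemma \ref{conics} applies.

Otherwise take $W$ and $B$ as in Proposition \ref{rational}. Consider a comb whose handle $\P^1$ is contracted to a point of $X$, and whose teeth are $e$ lines of $Y$ of total class $\beta$, attached at distinct points. By (4), this comb defines a quasi-map $w\in W_f$. It has $e$ distinct base points, so $w\notin B$. Since $[w]=0$, Proposition \ref{rational} concludes the proof.
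\end{proof}

\begin{lem}\label{cones}
There is an integer $N>0$ such that $N\,Q(X)$ is finitely generated.
\end{lem}

\begin{proof}
Intersecting with the pseudo-divisors $f_1,\dots,f_c$ defines a homomorphism $f^!:CH_{c+1}(Y)\to CH_1(X)$. Its image is finitely generated, by (1).

Fix a class $\alpha$ of lines, and let $C\subset X$ be an integral curve with generic point $\eta$. On $P_\eta$, require each $f_i$ to vanish to order at least $d_i$ at $\eta$. These are $\sum(d_i-1)$ successive conditions, given by sections of positive powers of $\psi$. By \eqref{count} and B\'ezout's theorem, they hold on an integral subvariety $V_\eta\subset P_\eta$ of dimension $c-1$, whose $\psi$-degree $b$ is bounded independently of $C$.

Let $V$ be the closure of $V_\eta$ in the variety of pointed lines; it has dimension $c$. Let $\rho:\Sigma\to V$ be the universal line, $D\subset\Sigma$ the marked section, and $\varphi:\Sigma\to Y$ the evaluation map. As a set,
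$$\varphi^{-1}(X)=D\cup\rho^{-1}(V_0),$$
where $V_0\subset V$ is the locus of lines contained in $X$. By localization and homotopy invariance, the class $f^![\Sigma]$ on this set is the sum of a class $\gamma\in CH_1(D)$ and of a combination of fibres over $V_0$. Identifying $D$ with $V$, we get
$$\gamma=\rho_*(\varphi^*L_1\cdots\varphi^*L_c).$$

Over $V_\eta$ we have $\varphi^*L_i=d_i(D+\rho^*\psi)$, since both sides have degree $d_i$ on the fibres and are trivial on $D$. As $D\cdot(D+\rho^*\psi)=0$, the restriction of $\gamma$ to $V_\eta$ is $d_1\cdots d_c\,\psi^{c-1}$. Pushing forward to $X$ gives
$$b\,d_1\cdots d_c\,[C]=f^!\varphi_*[\Sigma]\quad\text{in }Q(X).$$
Since $b$ is bounded, the lemma follows.
\end{proof}

Theorem \ref{main}(a) now follows from Proposition \ref{algebraic} and Lemmas \ref{cones} and \ref{divisible}.

\begin{rema}\label{sharp}
A smooth plane conic shows that $m\geq2$ is needed. Its product with $\P^1$, in $\P^2\times\P^1$, shows that the $L_i$ cannot be taken merely nef. A very general quintic threefold contains finitely many lines, while its group $CH_1$ is not finitely generated \cite{Cl}. So $A$ cannot be taken merely nef either.
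\end{rema}

\section{Chow group of 1-cycles of a complete intersection in a manifold covered by lines}

We now assume the hypotheses of Theorem \ref{main}(b). Then $Y$ is a Fano manifold, and Section 1 applies.

\begin{lem}\label{chains}
There is an integer $N>0$ such that $N\,Q(X)=0$.
\end{lem}

\begin{proof}
Let $X'=X_{f'}$ be smooth. By the Lefschetz theorem, $H_2(X',\Z)=H_2(Y,\Z)$. Let $\alpha$ be the class of a free line of $Y$. Its deformations through any given point of $X'$ form a projective family of dimension at least
$$-K_Y\cdot\alpha-2\geq\sum L_i\cdot\alpha .$$
The Taylor coefficients of Section 2 have a common zero on this family. So lines of class $\alpha$ cover $X'$.

Form the quotient of an open subset of $X'$ by chains of lines \cite[IV.4.16]{Ko}. Suppose that it has positive dimension. The closure of the preimage of a divisor is then a non-zero effective divisor which misses the lines through a general point. This is impossible, as the classes of these lines generate $H_2(X',\Z)$. Hence any two points of a general $X'$ are joined by a chain of at most $a$ lines, for some integer $a$. The family $(X_{f'})$ is flat near $f$, so by specialization the same holds on $X$.

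We conclude as in \cite[IV.3.13.3]{Ko}. Fix $x_0\in X$. The chains of $a$ lines starting at $x_0$ form a projective scheme, whose end-point map onto $X$ is surjective. By noetherian induction, every point of the scheme $X$ lifts to it after a residue field extension of degree at most some constant $N_0$.

Apply this to the generic point of a curve $C\subset X$. We obtain a cover $C'\to C$ of degree at most $N_0$, and a chain of surfaces ruled by lines over $C'$. This chain connects the constant section $x_0$ to the section $C'\to C$. Two sections of a ruled surface are linearly equivalent modulo fibres. Hence $N_0!\,[C]=0$ in $Q(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Suppose first that $X$ is smooth. It is Fano, hence rationally connected, and we have just seen that lines generate $H_2(X,\Z)$. Theorem \ref{HuWu} and Lemmas \ref{chains} and \ref{divisible} give the result.

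In general, let $(f_t)$ be an affine line in $S$ with $f_0=f$ and with smooth general member. Let $\Lambda\subset CH_1(X)$ be the subgroup generated by lines and by algebraically trivial classes. By Lemmas \ref{chains} and \ref{divisible}, it is enough to prove that $\Lambda=CH_1(X)$.

The geometric generic member of the family is isomorphic, as a polarized scheme, to a very general member. So lines generate its group $CH_1$. Specialization preserves rational equivalence \cite[\S20.3]{Fu} and sends lines to lines. Therefore every limit, as $t\to0$, of an algebraic family of $1$-cycles on the $X_{f_t}$ lies in $\Lambda$.

Let $W$ be an irreducible closed set of quasi-maps with $\delta(W)\geq0$. Each $W_{f_t}$ has dimension at least $\delta(W)$. By properness, the limits of points of $W_{f_t}$ as $t\to0$ form a closed subset $W^{\lim}\subset W_f$ of dimension at least $\delta(W)$. For $w\in W^{\lim}$, Lemma \ref{limit} gives
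\begin{equation}\label{sp}
[w]+\sum_pR_p\in\Lambda ,
\end{equation}
where the $R_p$ are effective cycles on $X$ with rational components.

Proposition \ref{genus} and \eqref{sp} show that rational curves generate $CH_1(X)/\Lambda$. Consider a rational curve of class $\beta$ and degree $e\geq2$. Then $A\cdot\beta\geq4$, so Proposition \ref{rational} applies. Since $\dim W^{\lim}\geq m+3>\dim B$, we can choose $w\in W^{\lim}\setminus B$. The cycles $R_p$ in \eqref{sp} then have degree less than $e$. Modulo $\Lambda$, our curve is thus a combination of rational curves of smaller degree. Induction on $e$ finishes the proof.
\end{proof}

\section{Effective 1-cycles on a cubic hypersurface}

Let $X\subset\P^n$, $n\geq4$, be a cubic hypersurface, and let $h\in CH_1(X)$ be the class of a plane section.

\begin{prop}\label{singular}
Suppose that $X$ is singular, the characteristic being arbitrary. Every integral curve $C\subset X$ of degree $e$ is rationally equivalent to a sum of $e$ lines.
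\end{prop}

\begin{proof}
Let $o=(1:0:\dots:0)$ be a singular point. The equation of $X$ is $x_0q+r$, where $q$ and $r$ are forms of degrees $2$ and $3$ in $x_1,\dots,x_n$. The lines of $X$ through $o$ correspond to the points of $Z=\{q=r=0\}\subset\P^{n-1}$. Every component of $Z$ has positive dimension.

Let $\ell,\ell'$ be two such lines, possibly equal. There is a subscheme of $Z$ of length $2$ with cycle $\ell+\ell'$, and together with $o$ it spans a plane. This plane either lies in $X$ or meets $X$ in $\ell+\ell'$ and a third line. In both cases $h-\ell-\ell'$ is the class of a line.

We may assume that $C$ is not a line through $o$. Let $\mu\geq0$ be its multiplicity at $o$. Let $\Sigma$ be the ruled surface over the normalization of $C$ formed by the lines joining $o$ to the points of $C$. It has a section $E$ contracted to $o$, and a section $C'$ mapping birationally onto $C$. Its image cycle in $\P^n$ has degree $e-\mu$.

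Suppose that $\Sigma$ maps into $X$. Then $C'-E$ is linearly equivalent to the sum of the $e$ fibres over a hyperplane section of $C$, and we are done.

Otherwise the pull-back of $X$ to $\Sigma$ is $2E+C'$ plus an effective sum of fibres. Comparing degrees, we obtain
$$[C]=(e-\mu)h-(\ell_1+\dots+\ell_{2e-3\mu}),$$
where the $\ell_i$ are lines of $X$ through $o$. Add and subtract $\mu$ copies of one such line $\ell_0$. Then $[C]$ is the sum of $\mu\ell_0$ and of $e-\mu$ classes of the form $h-\ell-\ell'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{effective}]
By Proposition \ref{singular} we may assume that $X$ is smooth. If $n\geq6$, its variety of lines is a Fano manifold, hence rationally connected. Theorem \ref{main} then gives $CH_1(X)=\Z$, generated by a line.

Let $n=4$. A conic is residual to a line, and every line lies in a plane that cuts $X$ in three lines. This settles $e\leq2$.

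The group of $1$-cycles of degree $0$ is the intermediate Jacobian $(J,\theta)$, which has dimension $5$ \cite{BS}. The surface of lines $F$ embeds in $J$ with class $\theta^3/3!$ \cite{CG}. The Pontryagin square of this class is $6\theta$, so $F+F$ is an ample divisor. It meets every translate of $-F$, and therefore $F+F+F=J$. Hence every class of degree $e\geq3$ is a sum of $e$ lines.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} D. Abramovich and F. Oort, Stable maps and Hurwitz schemes in mixed characteristics, Contemp. Math. {\bf 276} (2001) 89--100.

\bibitem{BS} S. Bloch and V. Srinivas, Remarks on correspondences and algebraic cycles, Amer. J. Math. {\bf 105} (1983) 1235--1253.

\bibitem{Cl} H. Clemens, Homological equivalence, modulo algebraic equivalence, is not finitely generated, Publ. Math. IH\'ES {\bf 58} (1983) 19--38.

\bibitem{CG} H. Clemens and P. Griffiths, The intermediate Jacobian of the cubic threefold, Ann. of Math. {\bf 95} (1972) 281--356.

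\bibitem{CT} J.-L. Colliot-Th\'el\`ene, Droites sur les hypersurfaces cubiques, arXiv:1703.09644.

\bibitem{FOV} H. Flenner, L. O'Carroll and W. Vogel, Joins and Intersections, Springer (1999).

\bibitem{Fu} W. Fulton, Intersection Theory, Springer (1984).

\bibitem{HW} W. Hu and P. Wu, One-cycles on rationally connected varieties, arXiv:2612.01264.

\bibitem{HW2} W. Hu and P. Wu, The integral Lawson cycle map and the coniveau of one-cycles, arXiv:2612.14622.

\bibitem{Ko} J. Koll\'ar, Rational Curves on Algebraic Varieties, Springer (1996).

\bibitem{Mb} R. Mboro, Remarks on the $CH_2$ of cubic hypersurfaces, arXiv:1701.04488.

\bibitem{Pa} K. Paranjape, Cohomological and cycle-theoretic connectivity, Ann. of Math. {\bf 140} (1994) 641--660.

\bibitem{Ra} A. Ramanathan, Equations defining Schubert varieties and Frobenius splitting of diagonals, Publ. Math. IH\'ES {\bf 65} (1987) 61--90.

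\bibitem{Ro} A. A. Roitman, The torsion of the group of $0$-cycles modulo rational equivalence, Ann. of Math. {\bf 111} (1980) 553--569.

\bibitem{Sh} M. Shen, On relations among $1$-cycles on cubic hypersurfaces, J. Algebraic Geom. {\bf 23} (2014) 539--569.

\bibitem{Th} J. F. Thomsen, Irreducibility of $\overline M_{0,n}(G/P,\beta)$, Internat. J. Math. {\bf 9} (1998) 367--376.

\bibitem{TZ} Z. Tian and H. R. Zong, One-cycles on rationally connected varieties, Compositio Math. {\bf 150} (2014) 396--408.

\end{thebibliography}
\end{document}
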